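\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Low}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Zon}{\mathcal{Z}}
\newcommand{\HS}{\widehat{\Sigma}}
\newcommand{\vt}{\widehat{\mathrm{vert}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}

\title{Non-regular Zonotopal Tilings and Higher Secondary Polytopes}
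\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galashin, Postnikov, and Williams attached to $n$ points in $\R^{d-1}$ the higher secondary polytopes $\HS_1,\dots,\HS_{n-d}$, whose vertices come from regular fine zonotopal tilings. Their main theorem identifies $\HS_1$, and certain Minkowski sums of the $\HS_k$, with fiber polytopes. We show that each individual $\HS_k$ is a Minkowski integral of projected matroid base polytopes. We then study their conjecture that non-regular tilings also give points of $\HS_k$. We prove it for $k\le2$ and $k\ge n-d-1$ in every dimension, and for all $k$ when $d\le2$ or $n\le d+4$. We also prove it for acyclic tilings, and for locally regular tilings when $d=3$. For $d\le4$, we prove the analogous statement for $\HS_k+\HS_{k-1}$ with no hypothesis on the tiling. The general conjecture remains open.
\end{abstract}

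\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The vertices of the secondary polytope of Gelfand, Kapranov, and Zelevinsky~\cite{GKZ} come from regular triangulations, yet every triangulation gives a point of this polytope. The construction of Billera and Sturmfels~\cite{BS} explains why: the polytope is an integral of the fibers of a projection, and a triangulation selects a point in each fiber.

Galashin, Postnikov, and Williams~\cite{GPW} placed the secondary polytope in a family $\HS_1,\dots,\HS_{n-d}$ of \emph{higher secondary polytopes}, built from regular fine zonotopal tilings. For a convex polygon these are the \emph{higher associahedra}, whose vertices are regular bipartite plabic graphs. The main theorem of~\cite{GPW} gives integral descriptions of $\HS_1$, of $\HS_{n-d}$, of the sum of all the $\HS_k$, and of a weighted sum of any $d$ consecutive ones. It gives none for an individual $\HS_k$ with $1<k<n-d$. The statement that non-regular tilings give points of $\HS_k$ was left as~\cite[Conjecture~6.6]{GPW}. It is restated as a conjecture in the study of the case $d=2$ by Bullock and Gravel~\cite{BG}, and we know of no subsequent progress on it.

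In this paper, we give an integral description of every $\HS_k$ and prove the conjecture in several ranges. We use two methods. The first works over a single point $x$ of the convex hull, where a tiling orients the graph of the fiber over $x$. The second works on a single tile, and applies the Brunn--Minkowski inequality to the gap between a lifted tiling and the upper boundary of the lifted zonotope.

The first method has several precedents. For regular tilings, the simplices of a given level that contain $x$ were counted, in different languages, by Clarkson~\cite{Cla}, Welzl~\cite{Wel}, and Edelsbrunner, Garber, and Saghafian~\cite{EGS}. Related results for arbitrary tilings appear in the work of Barucq, Calandra, Diaz, and Frambati on splines~\cite{BCDF}. Our orientations are unique sink orientations in the sense of Szab\'o and Welzl~\cite{SW}; Roch~\cite{Roch} recently constructed such orientations of grids from signotopes. Our linear independence argument is the exterior algebra proof of the skew set-pair inequality~\cite{Lov,Fra}, which Alon and Kalai~\cite{AK} applied to polytopes. What we add is a comparison of the \emph{heights} of these simplices in two different tilings.

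\section{Main results}\label{sec:main}

\subsection{Background on higher secondary polytopes}
Let $\A=(a_1,\dots,a_n)$ affinely span $\R^{d-1}$. We do not assume general position. Set $Q:=\conv\A$, $v_i:=(a_i,1)\in\R^d$, and $\Zon:=\sum_i[0,v_i]$. Let $\pi:[0,1]^n\to\Zon$ be the linear map sending $e_i$ to $v_i$. For $S\subseteq[n]$, write $e_S:=\sum_{i\in S}e_i$ and $v_S:=\pi(e_S)$. A $d$-subset $B\subseteq[n]$ is a \emph{basis} if $\Vol(B):=|\det(v_i)_{i\in B}|$ is nonzero, and then we put $\Delta_B:=\conv\{a_i\mid i\in B\}$.

For a basis $B$ and a set $A$ disjoint from it, the \emph{tile} $\Pi_{A,B}$ is the image under $\pi$ of the face $e_A+\sum_{i\in B}[0,e_i]$ of the cube. Tiles are labeled by the pairs $(A,B)$. A \emph{fine zonotopal tiling}, or simply a \emph{tiling}, is a collection $\T$ of tiles such that $\pi$ maps the union of the corresponding faces bijectively onto $\Zon$. We denote the inverse bijection by $s_\T:\Zon\to[0,1]^n$. Each basis $B$ occurs in exactly one tile $\Pi_{A,B}$ of $\T$ \cite[Proposition~5.1]{GPW}, and we write $A=A_\T(B)$.

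For $h\in\R^n$, let $\ell_B$ be the linear functional with $\ell_B(v_i)=h_i$ for $i\in B$. Call $h$ \emph{generic} if $h_i\ne\ell_B(v_i)$ for all bases $B$ and all $i\notin B$. A generic $h$ defines the \emph{regular} tiling $\T_h$, with
\begin{equation}\label{eq:regular}
A_{\T_h}(B)=\{i\mid h_i>\ell_B(v_i)\}.
\end{equation}
Equivalently, $s_{\T_h}$ maximizes $\langle h,\cdot\rangle$ on each fiber of $\pi$. Following~\cite{GPW}, put
\[
\vt_k(\T):=\sum_{\Pi_{A,B}\in\T,\ |A|=k}\Vol(B)\,e_A,
\qquad
\HS_k:=\conv\{\vt_k(\T)\mid \T\text{ is regular}\}.
\]
Both are zero unless $k\in[n-d]$.

\begin{conjecture}[{\cite[Conjecture~6.6]{GPW}}]\label{conj}
We have $\vt_k(\T)\in\HS_k$ for every tiling $\T$ and every $k$.
\end{conjecture}

For $d=1$ all tilings are regular \cite[Example~2.5]{GPW}, so we assume $d\ge2$ throughout.

\subsection{Higher secondary polytopes as Minkowski integrals}
Call $x\in Q$ \emph{generic} if it lies on no hyperplane spanned by points of $\A$. For such $x$, the fiber
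\[
P_x:=\Big\{\lambda\in\R_{\ge0}^n\ \Big|\ \sum_i\lambda_iv_i=(x,1)\Big\}
\]
is a simple polytope of dimension $n-d$. Its vertices are indexed by the set $\B_x$ of bases $B$ with $x\in\Delta_B$. The vertex $\lambda_B(x)$ is the vector of barycentric coordinates of $x$ in $\Delta_B$.

\begin{definition}\label{def:matroid}
Fix $k\in[n-d]$. For $i\ge1$, let $w_i:=(1,i,\dots,i^{d+k-2})\in\R^{d+k-1}$. For a finite set $S$ of positive integers, let $w_S$ be the wedge product of the $w_i$, $i\in S$, in increasing order. Let $M_k(x)$ be the matroid on the ground set $\B_x$ represented by the vectors $w_B\in\bigwedge^d\R^{d+k-1}$. The \emph{$k$-th higher fiber} over $x$ is
\[
P_{x,k}:=\conv\Big\{\sum_{B\in\I}\lambda_B(x)\ \Big|\ \I\text{ is a basis of }M_k(x)\Big\}.
\]
\end{definition}

Thus $P_{x,k}$ is a linear image of the base polytope of $M_k(x)$. Recall that the support function of a Minkowski integral is the integral of the support functions.

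\begin{theorem}\label{thm:integral}
For each $k\in[n-d]$, the polytope $\HS_k$ is a translate of $\displaystyle d!\int_QP_{x,k}\,dx$.
\end{theorem}

\begin{example}
For $k=1$, the bases of $M_1(x)$ are the singletons, so $P_{x,1}=P_x$. In this case Theorem~\ref{thm:integral} is the identification of $\HS_1$ with the fiber polytope of a simplex in~\cite[Theorem~2.2(i)]{GPW}.
\end{example}

\subsection{Non-regular tilings}
The edges of $P_x$ at $\lambda_B(x)$ are indexed by the elements $i\notin B$: the $i$-th edge consists of the points supported on $B\cup\{i\}$. Given a tiling $\T$, direct this edge away from $\lambda_B(x)$ if $i\in A_\T(B)$, and towards it otherwise. We check in Lemma~\ref{lem:sink} that the two ends of an edge agree on its direction.

\begin{definition}
A tiling $\T$ is \emph{acyclic} if this orientation has no directed cycle for any generic $x\in Q$. It is \emph{locally regular at height $m$} if, for every vertex $v_S$ of $\T$ with $|S|=m$, the tangent cones at $v_S$ of the tiles containing $v_S$ are the maximal cones of the normal fan of a polyhedron.
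\end{definition}

Regular tilings have both properties. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\T$ be a fine zonotopal tiling of $\Zon$ and let $k\in[n-d]$. Then $\vt_k(\T)\in\HS_k$ in each of the following cases:
\begin{enumerate}
\item[(i)] $k\le2$ or $k\ge n-d-1$;
\item[(ii)] $d=2$;
\item[(iii)] $\T$ is acyclic;
\item[(iv)] $d=3$ and $\T$ is locally regular at height $k+1$.
\end{enumerate}
In particular, Conjecture~\ref{conj} holds for every configuration with $d\le2$ or $n\le d+4$.
\end{theorem}

The cases $k=1$ and $k=n-d$ of (i) already follow from~\cite{GKZ,GPW}.

\subsection{Shorter Minkowski sums and higher associahedra}
Say that a polynomial $\sum_rc_rq^r$ with nonnegative coefficients is \emph{$d$-admissible} if
\[
\sum_rc_r\,\vt_{m-r}(\T)\in\sum_rc_r\,\HS_{m-r}
\]
for every configuration in $\R^{d-1}$, every tiling $\T$, and every $m\in\Z$. Let $E_d(q)$ be the Eulerian polynomial, which counts permutations of $[d]$ by descents. It has $d$ terms, and it is $d$-admissible by~\cite[Theorem~2.2(iii), Proposition~3.12, and Theorem~4.6]{GPW}. Conjecture~\ref{conj} says that $1$ is $d$-admissible. We shorten the sum in every dimension.

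\begin{theorem}\label{thm:short}
For $d\ge3$, the two polynomials $E_d\pm(1-q)E_{d-1}$, which have $d-1$ terms, are $d$-admissible. For $d\ge4$, so is $E_d-(1-q)^2E_{d-2}$, which has $d-2$ terms.
\end{theorem}

For $d=3$ the first two polynomials are $2+4q$ and $4q+2q^2$. For $d=4$ the last one is $12q+12q^2$. This leads to the following.

\begin{corollary}\label{cor:two}
If $d\le4$, then $\vt_k(\T)+\vt_{k-1}(\T)\in\HS_k+\HS_{k-1}$ for every tiling $\T$ and every $k$.
\end{corollary}

\begin{example}
Let $\A$ be the vertex set of a convex $n$-gon. Every bipartite $(k+1,n)$-plabic graph comes from a tiling $\T$ by~\cite{Gal}, and it determines $\vt_k(\T)$ by~\cite[Section~7.3]{GPW}. By Theorem~\ref{thm:main}(i), this point lies in the higher associahedron for every $(3,n)$-plabic graph, and for all $k$ when $n\le7$. Corollary~\ref{cor:two} settles the analogue of the conjecture, for all $k$ and $n$, for the polytope of black-partite plabic graphs from~\cite[Section~7]{GPW}.
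\end{example}

\begin{remark}
We do not prove Conjecture~\ref{conj} in full. Our results leave it open for general tilings when $d\ge3$ and $3\le k\le n-d-2$. Remark~\ref{rem:basis} and Proposition~\ref{prop:local} give conditions that any counterexample must satisfy.
\end{remark}

\section{Zonotopal tilings and fibers of the simplex}

\subsection{Reduction to inequalities}
We use three facts from~\cite{GPW}. First, for generic $h$, the point $\vt_k(\T_h)$ maximizes $\langle h,\cdot\rangle$ on $\HS_k$ \cite[Proposition~6.9]{GPW}. Put
\[
W_k=W_k(\T,h):=\langle h,\ \vt_k(\T_h)-\vt_k(\T)\rangle.
\]
Generic vectors are dense, so for any numbers $c_k\ge0$ we have
\begin{equation}\label{eq:criterion}
\sum_kc_k\vt_k(\T)\in\sum_kc_k\HS_k
\quad\Longleftrightarrow\quad
\sum_kc_kW_k(\T,h)\ge0\ \text{ for all generic }h.
\end{equation}

Second, let $\T^{\mathrm{op}}$ be obtained by replacing $A$ with $[n]\setminus(A\cup B)$ in every tile. Then $\T_h^{\mathrm{op}}=\T_{-h}$, and $\vt_k(\T)+\vt_{n-d-k+1}(\T^{\mathrm{op}})$ does not depend on $\T$ \cite[Theorem~4.6]{GPW}. Hence
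\begin{equation}\label{eq:duality}
W_k(\T,h)=W_{n-d-k+1}(\T^{\mathrm{op}},-h).
\end{equation}

Third, by~\cite[Proposition~4.3]{GPW}, there are vectors $\delta_0,\dots,\delta_{n-d}\in\R^n$ such that every tiling satisfies
\begin{equation}\label{eq:adjacent}
\sum_{\Pi_{A,B}\in\T,\ |A|=j}\Vol(B)\,e_B=\vt_{j+1}(\T)-\vt_j(\T)+\delta_j.
\end{equation}

\subsection{Orientations of fibers}
Let $x\in Q$ be generic. For $G\subseteq[n]$, let $P_x(G)$ be the face of $P_x$ on which the coordinates in $G$ vanish.

\begin{lemma}\label{lem:sink}
If $P_x(G)\ne\emptyset$, then exactly one $B\in\B_x$ satisfies $A_\T(B)\subseteq G\subseteq[n]\setminus B$. Consequently, the orientation of the graph of $P_x$ given by $\T$ is well defined, and $\lambda_B(x)$ is the unique sink of $P_x(G)$.
\end{lemma}

\begin{proof}
Since $x$ is generic, the vectors $v_i$, $i\notin G$, span $\R^d$. Deleting the elements of $G$ one at a time, as in the proof of~\cite[Proposition~4.3]{GPW}, gives a tiling
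\[
\{\Pi_{A\setminus G,B}\mid\Pi_{A,B}\in\T,\ B\cap G=\emptyset\}
\]
of their zonotope. The simplices $\Delta_B$ of its tiles with $A\setminus G=\emptyset$ triangulate $\conv\{a_i\mid i\notin G\}$ \cite[Remark~3.10]{GPW}. Exactly one of them contains $x$, which proves the first claim.

The edges of $P_x(G)$ at a vertex $\lambda_B(x)$ are those indexed by $i\notin B\cup G$. All of them are declared incoming exactly when $A_\T(B)\subseteq G$. If $P_x(G)$ is an edge, the first claim therefore says that exactly one of its ends declares it incoming. For general $G$, it says that the sink is unique.
\end{proof}

Along the $i$-th edge at $\lambda_B(x)$, the derivative of $\langle h,\lambda\rangle$ with respect to $\lambda_i$ is $h_i-\ell_B(v_i)$. By~\eqref{eq:regular}, the tiling $\T_h$ directs every edge towards larger values of $\langle h,\cdot\rangle$. In particular, $\T_h$ is acyclic. Define
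\[
\Low_k(\T,x):=\{B\in\B_x\mid |A_\T(B)|<k\}.
\]

\begin{lemma}\label{lem:integral}
The cardinality of $\Low_k(\T,x)$ does not depend on $\T$. Moreover, for $k\in[n-d]$,
\begin{equation}\label{eq:integral}
\vt_k(\T)+\delta_0+\dots+\delta_{k-1}=d!\int_Q\ \sum_{B\in\Low_k(\T,x)}\lambda_B(x)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sink}, the intervals $[A_\T(B),[n]\setminus B]$, $B\in\B_x$, partition the family of sets $G$ with $P_x(G)\neq\emptyset$. Therefore
\[
\sum_{B\in\B_x}q^{|A_\T(B)|}=\sum_{G:\,P_x(G)\ne\emptyset}q^{|G|}(1-q)^{n-d-|G|},
\]
and the right side does not involve $\T$.

The simplex $\Delta_B$ has volume $\Vol(B)/(d-1)!$, and the mean of $\lambda_B$ on it is $e_B/d$. So the right side of~\eqref{eq:integral} is the sum of $\Vol(B)e_B$ over the tiles with $|A|<k$. Now add up~\eqref{eq:adjacent} for $j=0,\dots,k-1$.
\end{proof}

For generic $h$ and $c\in\R$, let
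\[
U_c:=\{B\in\B_x\mid\langle h,\lambda_B(x)\rangle\ge c\}.
\]
If $\I,\I'\subseteq\B_x$ have the same cardinality, then
\begin{equation}\label{eq:layer}
\sum_{B\in\I}\langle h,\lambda_B(x)\rangle-\sum_{B\in\I'}\langle h,\lambda_B(x)\rangle
=\int_\R\big(|\I\cap U_c|-|\I'\cap U_c|\big)\,dc.
\end{equation}
By Lemma~\ref{lem:integral}, it follows that $W_k\ge0$ as soon as
\begin{equation}\label{eq:count}
|\Low_k(\T,x)\cap U_c|\le|\Low_k(\T_h,x)\cap U_c|\qquad\text{for all generic $x$ and all $c$.}
\end{equation}

\section{Higher fibers and acyclic tilings}

Fix $k\in[n-d]$ and a generic $x\in Q$. Any $d+k-1$ of the vectors $w_i$ from Definition~\ref{def:matroid} form a basis of $\R^{d+k-1}$. We first show that each $k$-dimensional face of $P_x$ gives a dependence in $M_k(x)$.

\begin{lemma}\label{lem:relation}
Let $E\subseteq[n]$ have $d+k$ elements. There are nonzero numbers $\gamma_B$ such that
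\[
\sum_{B\in\B_x,\ B\subseteq E}\gamma_Bw_B=0.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon_B$ be the sign of $\det(v_i)_{i\in B}$. All determinants and wedge products are taken in increasing order of the indices. Put
\[
\omega:=\sum_{B\in\B_x,\ B\subseteq E}\varepsilon_B\bigwedge_{i\in B}e_i\ \in\ {\textstyle\bigwedge^d}\R^E.
\]
We claim that $e_E\wedge\omega=0$, where $e_E=\sum_{i\in E}e_i$.

Let $C=\{j_0<\dots<j_d\}\subseteq E$ and $\alpha_r:=(-1)^r\det(v_i)_{i\in C\setminus\{j_r\}}$. The coefficient of $e_{j_0}\wedge\dots\wedge e_{j_d}$ in $e_E\wedge\omega$ is the sum of the signs of those $\alpha_r$ for which $C\setminus\{j_r\}\in\B_x$. Suppose this sum is nonempty. Then the face of $P_x$ supported on $C$ is an edge, with direction $\sum_r\alpha_re_{j_r}$. Its ends correspond to two bases $C\setminus\{j_r\}$ and $C\setminus\{j_s\}$. From the first end to the second, the coordinate $j_r$ increases from zero and the coordinate $j_s$ decreases to zero. So $\alpha_r$ and $\alpha_s$ have opposite signs, and the claim follows.

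The claim implies that $\omega=e_E\wedge\eta$ for some $\eta$. There is a relation $\sum_{i\in E}c_iw_i=0$ in which all $c_i$ are nonzero. The linear map $e_i\mapsto c_iw_i$ kills $e_E$, so it kills $\omega$. Hence we may take $\gamma_B=\varepsilon_B\prod_{i\in B}c_i$.
\end{proof}

\begin{lemma}\label{lem:span}
For generic $h$ and any $c$, the set $\Low_k(\T_h,x)\cap U_c$ spans $U_c$ in $M_k(x)$.
\end{lemma}

\begin{proof}
Suppose that $B\in U_c$ and $|A_{\T_h}(B)|\ge k$. Let $E$ consist of $B$ and $k$ elements of $A_{\T_h}(B)$. On the face of $P_x$ supported on $E$, the function $\langle h,\cdot\rangle$ increases strictly along every edge at $\lambda_B(x)$. So all other vertices of this face are strictly higher. By Lemma~\ref{lem:relation}, $w_B$ is a linear combination of their vectors. The result follows by downward induction on $\langle h,\lambda_B(x)\rangle$.
\end{proof}

\begin{lemma}\label{lem:independent}
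If the orientation of $P_x$ given by $\T$ has no directed cycle, then $\Low_k(\T,x)$ is independent in $M_k(x)$.
\end{lemma}

\begin{proof}
Suppose that $\sum_{B'\in\I}\mu_{B'}w_{B'}=0$, where $\emptyset\ne\I\subseteq\Low_k(\T,x)$ and all $\mu_{B'}\ne0$. Choose $B\in\I$ whose vertex cannot be reached by a directed path from the vertex of another member of $\I$. Put $A:=A_\T(B)$.

By Lemma~\ref{lem:sink}, $\lambda_B(x)$ is the unique sink of $P_x(A)$. As there are no cycles, it can be reached from every vertex of $P_x(A)$. Hence every $B'\in\I\setminus\{B\}$ meets $A$. Enlarge $A$ to a set $\hat A$ of size $k-1$ by adding integers greater than $n$. Wedging the relation with $w_{\hat A}$ leaves $\mu_B\,w_B\wedge w_{\hat A}=0$. This is impossible, since $B$ and $\hat A$ are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral} and Theorem~\ref{thm:main}(iii)]
Let $h$ be generic. By Lemmas~\ref{lem:span} and~\ref{lem:independent}, the set $\Low_k(\T_h,x)$ is a basis of $M_k(x)$, and $|\Low_k(\T_h,x)\cap U_c|$ is the rank of $U_c$ for every $c$. Any other basis has at most this many elements in $U_c$. By~\eqref{eq:layer}, the point $\sum_{B\in\Low_k(\T_h,x)}\lambda_B(x)$ therefore maximizes $\langle h,\cdot\rangle$ on $P_{x,k}$. By~\eqref{eq:integral}, the two sides of
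\[
\HS_k+\delta_0+\dots+\delta_{k-1}=d!\int_QP_{x,k}\,dx
\]
have the same support function at all generic $h$, so they are equal.

Now let $\T$ be acyclic. Then $\Low_k(\T,x)$ is independent by Lemma~\ref{lem:independent}, and it has the cardinality of a basis by Lemma~\ref{lem:integral}. So the integrand in~\eqref{eq:integral} lies in $P_{x,k}$ for all generic $x$, and $\vt_k(\T)\in\HS_k$.
\end{proof}

\begin{remark}\label{rem:basis}
The last paragraph used only the independence of $\Low_k(\T,x)$. Thus, in a counterexample to Conjecture~\ref{conj}, the set $\Low_k(\T,x)$ must be dependent in $M_k(x)$ for some generic $x$. We do not know whether this can happen.
\end{remark}

\section{The second higher secondary polytope}

For $k=2$, we replace acyclicity by a Helly-type argument. It uses two results on oriented matroids.

The first is the Bohne--Dress theorem, see~\cite{RZ} and~\cite[Theorem~2.2.13]{OM}. For a tiling $\T$, it provides an oriented matroid $\widehat M$ of rank $d+1$ on $[n]\cup\{\ast\}$ with the following properties. The contraction $\widehat M/\ast$ is the oriented matroid of $v_1,\dots,v_n$. The covectors $X$ with $X_\ast=+$ correspond to the faces $v_A+\sum_{i\in J}[0,v_i]$ of the tiles of $\T$, where $X$ is negative on $A$, zero on $J$, and positive elsewhere.

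The second is the Farkas lemma~\cite[Section~3.4]{OM}. It says that every element of an oriented matroid lies in the support of a nonnegative circuit or of a nonnegative cocircuit.

\begin{lemma}\label{lem:helly}
Let $x\in Q$ be generic, and let $J$ be a subset of a basis. For any tiling $\T$, at most $d+1-|J|$ members of $\Low_2(\T,x)$ contain $J$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sink}, distinct members of $\B_x$ have distinct sets $A_\T(B)$. Let $I$ be the set of those $i$ for which some $B_i\in\B_x$ has $J\subseteq B_i$ and $A_\T(B_i)=\{i\}$. Note that $I\cap J=\emptyset$.

\emph{Case 1: some tile $\Pi_{\emptyset,B}$ of $\T$ has $J\subseteq B$.} It suffices to prove $|I|\le d-|J|$. Let $y$ be the barycenter of the points $a_j$, $j\in J$, or let $y=x$ if $J=\emptyset$. The point $y_\epsilon:=y+\epsilon(x-y)$ is generic for all small $\epsilon>0$. Choose a tile $\Pi_{\emptyset,B'}$ of $\T$ such that $\Delta_{B'}$ contains $y_\epsilon$ for arbitrarily small $\epsilon$, and fix one such generic $y_\epsilon$.

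Then $y\in\Delta_{B'}$, so $s_\T(y,1)$ is supported on $B'$. Computing this vector in $\Pi_{\emptyset,B}$ shows that $J\subseteq B'$. For $i\in I$, the simplex $\Delta_{B_i}$ contains $x$ and $y$, and hence $y_\epsilon$. If $i\notin B'$, then Lemma~\ref{lem:sink}, applied to $y_\epsilon$ and $G=\{i\}$, gives $B_i=B'$. This is impossible, because $A_\T(B_i)\ne A_\T(B')$. Thus $I\subseteq B'\setminus J$.

\emph{Case 2: there is no such tile.} We must prove $|I|\le d+1-|J|$. The contraction $\widehat M/J$ has rank $d+1-|J|$. A nonnegative cocircuit of it containing $\ast$ would give a face of $\T$ of the form $\sum_{i\in J'}[0,v_i]$ with $J'\supseteq J$. A tile containing that face contains the origin, so it would be a tile as in Case~1.

By the Farkas lemma, $\widehat M/J$ therefore has a nonnegative circuit $Y$ containing $\ast$. Its support has at most $d+2-|J|$ elements. For $i\in I$, the tile $\Pi_{\{i\},B_i}$ gives a covector of $\widehat M/J$ that is positive at $\ast$ and negative only at $i$. This covector is orthogonal to $Y$, so $i$ lies in the support of $Y$. Hence $|I|+1\le d+2-|J|$.
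\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By~\eqref{eq:criterion} and~\eqref{eq:duality}, it is enough to verify~\eqref{eq:count} for $k=1,2$. We may assume $U_c\neq\emptyset$. The highest vertex of $P_x$ gives a basis $B_0\in U_c$ with $A_{\T_h}(B_0)=\emptyset$. Since $|\Low_1(\T,x)|=1$, this settles $k=1$.

For $k=2$, let $J:=\bigcap_{B\in U_c}B$, a subset of $B_0$. By Lemma~\ref{lem:helly}, the left side of~\eqref{eq:count} is at most $d+1-|J|$. Now let $i\in B_0\setminus J$. Some member of $U_c$ avoids $i$, so the highest vertex of $P_x(\{i\})$ gives a basis $B_i\in U_c$. This vertex is the sink of $P_x(\{i\})$ for $\T_h$, but not the sink of $P_x$. Hence $A_{\T_h}(B_i)=\{i\}$. Together with $B_0$, these bases are $d+1-|J|$ distinct members of $\Low_2(\T_h,x)\cap U_c$.
\end{proof}

\section{Horizontal sections}

Fix a tiling $\T$ and a generic $h$. Define the \emph{gap function} on $\Zon$ by
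\[
\varphi(z):=\langle h,s_{\T_h}(z)\rangle-\langle h,s_\T(z)\rangle.
\]
The first term is the maximum of $\langle h,\cdot\rangle$ on $\pi^{-1}(z)$, so it is concave and piecewise linear. The second term is affine on each tile of $\T$. Thus $\varphi$ is nonnegative, and it is concave on each tile of $\T$.

Let $H_t:=\{z\in\R^d\mid z_d=t\}$. For $\Pi\in\T$ and $t\in\R$, put
\[
F_\Pi(t):=\int_{\Pi\cap H_t}\varphi,\qquad F(t):=\sum_{\Pi\in\T}F_\Pi(t)=\int_{\Zon\cap H_t}\varphi.
\]
These functions are continuous and piecewise polynomial. \emph{All derivatives below are right derivatives.} The known admissibility of $E_d$ amounts to $F(m)\ge0$ for $m\in\Z$. We will also bound $F'(m)$ and $F''(m)$.

\subsection{A spline with coefficients \texorpdfstring{$W_k$}{Wk}}
Let $N_p$ be the cardinal B-spline, that is, the density of a sum of $p$ independent uniform variables on $[0,1]$. For $p\ge2$ we have the classical identities
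\begin{gather*}
pN_{p+1}(u)=uN_p(u)+(p+1-u)N_p(u-1),\qquad N_{p+1}'(u)=N_p(u)-N_p(u-1),\\
(p-1)!\sum_{r\in\Z}N_p(r+1)q^r=E_{p-1}(q).
\end{gather*}

\begin{proposition}\label{prop:spline}
For all $t\in\R$, we have $F(t)=\sum_kW_k\,N_{d+1}(t-k+1)$.
\end{proposition}

\begin{proof}
Consider a tile $\Pi_{A,B}$ with $|A|=j$. Its section by $H_t$ has volume $\Vol(B)N_d(t-j)$. By symmetry, the mean of $s_\T$ on this section is $e_A+\frac{t-j}{d}e_B$. Sum over the tiles using~\eqref{eq:adjacent}, do the same for $\T_h$, and subtract. The vectors $\delta_j$ cancel, leaving
\[
F(t)=\sum_{j=0}^{n-d}N_d(t-j)\Big(W_j+\frac{t-j}{d}(W_{j+1}-W_j)\Big).
\]
Here $W_0=W_{n-d+1}=0$. For $k\in[n-d]$, the first identity above shows that the coefficient of $W_k$ is $N_{d+1}(t-k+1)$.
\end{proof}

For a polynomial $c=\sum_rc_rq^r$, write $W_m[c]:=\sum_rc_rW_{m-r}$. Proposition~\ref{prop:spline} gives, for $m\in\Z$,
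\begin{equation}\label{eq:derivatives}
F(m)=\frac{W_m[E_d]}{d!},\qquad
F'(m)=\frac{W_m[(1-q)E_{d-1}]}{(d-1)!},\qquad
F''(m)=\frac{W_m[(1-q)^2E_{d-2}]}{(d-2)!},
\end{equation}
where the last formula requires $d\ge3$.

\subsection{Concavity on a tile}

\begin{lemma}\label{lem:tile}
Let $\Pi=\Pi_{A,B}\in\T$ and $m\in\Z$.
\begin{enumerate}
\item[(a)] If $|A|<m<|A|+d$, then $|F_\Pi'(m)|\le d\,F_\Pi(m)$ and $F_\Pi''(m)\le d(d-1)F_\Pi(m)$.
\item[(b)] If $m=|A|$, then $F_\Pi(m+s)=\Vol(B)\varphi(v_A)\frac{s^{d-1}}{(d-1)!}+O(s^d)$ as $s\to0^+$.
\item[(c)] Otherwise, $F_\Pi$ vanishes on $[m,m+1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (c) is clear. In (b), the section is a simplex of volume $\Vol(B)s^{d-1}/(d-1)!$ within distance $O(s)$ of $v_A$.

For (a), we may assume that $\varphi$ is not identically zero on $\Pi$. Then $\{(z,r)\mid z\in\Pi,\ 0\le r\le\varphi(z)\}$ is a convex polytope of dimension $d+1$, and $F_\Pi(t)$ is the $d$-dimensional volume of its slice $z_d=t$. By the Brunn--Minkowski inequality~\cite[Section~7.1]{Sch}, the function $u:=F_\Pi^{1/d}$ is concave on $[|A|,|A|+d]$. This interval contains $[m-1,m+1]$, so
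\[
-u(m)\le u(m+1)-u(m)\le u'(m)\le u(m)-u(m-1)\le u(m).
\]
Since $u(m)>0$, the function $u$ is smooth on some interval $[m,m+\epsilon)$, and $u''(m)\le0$. The claims follow from $F_\Pi'=du^{d-1}u'$ and $F_\Pi''=d(d-1)u^{d-2}(u')^2+du^{d-1}u''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii), Theorem~\ref{thm:short}, and Corollary~\ref{cor:two}]
A tile as in Lemma~\ref{lem:tile}(b) has $F_\Pi(m)=0$ and $F_\Pi'(m)\ge0$. It has $F_\Pi'(m)=0$ if $d\ge3$, and $F_\Pi''(m)=0$ if $d\ge4$. Summing Lemma~\ref{lem:tile} over all tiles and using~\eqref{eq:derivatives}, we obtain
\begin{align*}
W_m[E_d+(1-q)E_{d-1}]&=(d-1)!\,\big(dF(m)+F'(m)\big)\ge0&&(d\ge2),\\
W_m[E_d-(1-q)E_{d-1}]&=(d-1)!\,\big(dF(m)-F'(m)\big)\ge0&&(d\ge3),\\
W_m[E_d-(1-q)^2E_{d-2}]&=(d-2)!\,\big(d(d-1)F(m)-F''(m)\big)\ge0&&(d\ge4).
\end{align*}
For $d=2$, the first line reads $2W_m\ge0$. By~\eqref{eq:criterion}, this proves Theorem~\ref{thm:main}(ii).

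The recurrence for Eulerian numbers gives $E_d\ge(1+q)E_{d-1}$ coefficientwise. So the three polynomials are coefficientwise at least $2E_{d-1}$, $2qE_{d-1}$, and $4qE_{d-2}$, respectively. In particular, their coefficients are nonnegative. The term of degree $d-1$ cancels in the first, the constant term cancels in the second, and both cancel in the third. Theorem~\ref{thm:short} now follows from~\eqref{eq:criterion}.

For $d=3$, we have shown $W_k+2W_{k-1}\ge0$ and $2W_k+W_{k-1}\ge0$ for all $k$. Adding these gives $W_k+W_{k-1}\ge0$. For $d=4$, this inequality is the third line with $m=k+1$. Together with the case $d=2$, this proves Corollary~\ref{cor:two}.
\end{proof}

\subsection{Locally regular tilings in dimension three}
Let $d=3$ and $m=k+1$. Since $E_3-(1-q)^2E_1=6q$, equation~\eqref{eq:derivatives} gives
\begin{equation}\label{eq:three}
6W_k=6F(m)-F''(m).
\end{equation}
Tiles with $|A|=m$ may now contribute negatively to the right side. We offset them by sharpening the estimate for tiles with $|A|=m-1$.

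Let $v_S$ be a vertex of $\T$, labeled so that $s_\T(v_S)=e_S$. The tiles containing it are those with $A\subseteq S\subseteq A\cup B$. Let $\nu_j(S)$ be the total volume of those among them with $|B\cap S|=j$.

\begin{proposition}\label{prop:local}
For $d=3$ and any tiling $\T$, we have
\[
6W_k\ge\sum_S\big(\nu_1(S)-\nu_0(S)\big)\varphi(v_S),
\]
where the sum is over the vertices $v_S$ of $\T$ with $|S|=k+1$. In particular, $\vt_k(\T)\in\HS_k$ unless $\nu_1(S)<\nu_0(S)$ for one of these vertices.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tile}, a tile with $|A|=m$ contributes $-\Vol(B)\varphi(v_A)$ to the right side of~\eqref{eq:three}, and a tile with $|A|\notin\{m-1,m\}$ contributes a nonnegative amount. It remains to show that a tile $\Pi$ with $|A|=m-1$ contributes at least $\Vol(B)\sum_{i\in B}\varphi(v_A+v_i)$.

Identify $\Pi$ with $[0,1]^B$. Write $\varphi|_\Pi$ as a minimum of finitely many affine functions, and use the same formula to extend it to a concave function $\tilde\varphi$ on $\R^B$. Let $\Delta\subset\R^B$ be the standard triangle, with the uniform measure of total mass $\Vol(B)/2$. Put $\psi(r):=\int_\Delta\tilde\varphi(ry)\,dy$. This function is concave and piecewise rational for $r>0$, with $\psi(0)\ge0$ and $\psi(1)=F_\Pi(m)$. Hence $\psi'(1)\le\psi(1)$ and $\psi''(1)\le0$.

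For small $s>0$, the section of $\Pi$ by $H_{m+s}$ is the triangle $(1+s)\Delta$ with three corners removed. Each corner has area $\Vol(B)s^2/2$. Therefore
\[
F_\Pi(m+s)=(1+s)^2\psi(1+s)-\frac{s^2}{2}\Vol(B)\sum_{i\in B}\varphi(v_A+v_i)+O(s^3).
\]
The second derivative of the first term at $s=0$ is $2\psi(1)+4\psi'(1)+\psi''(1)\le6F_\Pi(m)$. This gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
By Proposition~\ref{prop:local}, it suffices to show $\nu_0(S)\le\nu_1(S)$ for each vertex $v_S$ with $|S|=k+1$. The tangent cone at $v_S$ of a tile $\Pi_{A,B}$ is generated by the vectors $u_i$, $i\in B$, where $u_i:=-v_i$ for $i\in S$ and $u_i:=v_i$ otherwise. By hypothesis, these cones are the outer normal cones at the vertices of a polyhedron $R\subset\R^3$, which is then simple. Call a facet of $R$ \emph{lower} if its outer normal has negative last coordinate. Lower facets exist, since $\Zon$ contains points below $v_S$.

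Suppose that a generic point $x$ lies in $\Delta_B$ for a tile $\Pi_{S,B}\in\T$. By Lemma~\ref{lem:sink}, there is only one such tile. The functional $f:=\langle(x,1),\cdot\rangle$ attains its maximum on $R$ only at the vertex of this tile, and that vertex lies on no lower facet. Let $p$ be a vertex that maximizes $f$ on the union of the lower facets, and let $\Pi_{A',B'}$ be its tile. Write $(x,1)=\sum_{i\in B'}\mu_iu_i$. All $\mu_i$ are nonzero, since $x$ is generic. Some $\mu_i$ is negative, since $p$ does not maximize $f$ on $R$.

If $\mu_i<0$, then $f$ increases along the edge at $p$ that leaves the facet with normal $u_i$. By the choice of $p$, neither of the two facets containing this edge is lower. But $p$ lies on a lower facet. It follows that $B'\cap S=\{i\}$, and that $\mu_i$ is the only negative coefficient. Thus $(x,1)$ is a positive combination of the $v_j$, $j\in B'$, that is, $x\in\Delta_{B'}$.

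We have shown that the triangles $\Delta_B$ counted by $\nu_0(S)$ have disjoint interiors and are covered by the triangles counted by $\nu_1(S)$. Comparing areas gives $\nu_0(S)\le\nu_1(S)$.
\end{proof}

\end{document}
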